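# Capacities and Hausdorff measures of de Rham measures: a criterion for every gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be the measure whose distribution function solves a de Rham equation with two Möbius branches. Arcozzi showed that $\mu$ is carried by a null set of a certain dyadic Riesz capacity, and Okamura then computed its Hausdorff dimension. We decide, for every Hausdorff gauge, every decreasing kernel and every radial $L^p$ tree capacity, whether $\mu$ is carried by a null set. The answer is an integral test that needs no regularity of the gauge and covers every singular $\mu$ in the family. It answers three open problems of Arcozzi.

## 1. Introduction

Let $F_0,F_1$ be increasing Möbius maps of $[0,1]$ into itself with $F_0(0)=0$, $F_0(1)=F_1(0)$ and $F_1(1)=1$. Let $f$ be a nondecreasing solution of
$$f\Big(\frac{x+j}{2}\Big)=F_j(f(x))\quad(j=0,1),\qquad f(0)=0,\quad f(1)=1,$$
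and let $\mu$ be its Stieltjes probability measure on $[0,1]$. Put
$$u=F_0'(0),\qquad v=F_1'(1).$$
In the parameters of [A], $u=1/\lambda$ and $v=(\gamma-1)/q$. We call the system *hyperbolic*, *parabolic* or *non-trapping* according as $\max(u,v)$ is less than, equal to, or greater than $1$. If $u=v=\frac12$, then $f$ is a Möbius map.

The binary entropy and the Rogers dilogarithm are
$$\eta(x)=-x\log x-(1-x)\log(1-x),\qquad L(x)=\frac12\int_0^x\frac{\eta(y)\,dy}{y(1-y)}.$$
In the hyperbolic case put
$$h=\frac{2\,(L(u)-L(1-v))}{\log\frac{uv}{(1-u)(1-v)}}\quad\text{if }u+v\ne1,\qquad h=\eta(u)\quad\text{if }u+v=1. \tag{1}$$

### Previous results

Suppose $u,v\le1$. Let $\theta_0$ and $\theta_1$ be the minimum and maximum of $\eta$ on the convex hull of $\{u,1-v,F_0(1)\}$.

- Okamura [O1] proved, for contracting data, that $\theta_0/\log2\le\dim_H\mu\le\theta_1/\log2$.
- Arcozzi [A, Theorem 1.3] proved that $\mu$ is carried by a null set of the dyadic Riesz capacity $\mathrm{Cap}_{\theta_1/\log 2}$.
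- Okamura [O2] proved, for data with $F_j'\le1$, that $\dim_H\mu=h/\log2$ in the hyperbolic case and $\dim_H\mu=0$ in the parabolic case. This solved Problem (i) of [A, §3.3.1].

The dimension does not tell what happens at the critical exponent or on finer scales. The other problems in [A, §3.3.1] ask for (ii) finer kernels and gauges in the parabolic "logarithmic case", (iii) the capacitary size of $\mu$ in the non-trapping case, and (iv) whether $\mu$ vanishes on all $\mathrm{Cap}_{\theta_0/\log2}$-null sets.

### The main theorem

Let $\Omega=\{0,1\}^{\mathbb N}$ and $\Lambda(\omega)=\sum_n\omega_n2^{-n}$. Write $\omega|n$ for the prefix of length $n\ge0$, and $[a]$ for the cylinder of a word $a$. A *gauge* is a nondecreasing function $\phi$, positive on $(0,1]$, with $\phi(0)=\phi(0+)=0$. We consider three notions of a *small* Borel set $K\subset[0,1]$.

- **(H)** The Hausdorff measure $\mathcal H^\phi(K)$ is zero.
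- **(K)** $K$ carries no probability measure of finite energy for the kernel $1/\phi(|x-y|)$.
- **(T)** $\mathrm{Cap}_{p,w}(\Lambda^{-1}K)=0$. Here $1<p<\infty$, $w_n>0$, $\sum_n w_n=\infty$, and
$$\mathrm{Cap}_{p,w}(E)=\inf\Big\{\sum_a\zeta(a)^pw_{|a|}:\ \zeta\ge0,\ \sum_{n\ge0}\zeta(\omega|n)w_n\ge1\text{ for all }\omega\in E\Big\}.$$

(If $\sum w_n<\infty$, only the empty set has capacity zero.) Arcozzi's $\mathrm{Cap}_\alpha$ is the case $p=2$, $w_n=2^{\alpha n}$.

Each notion has a *scale*, which is the nondecreasing unbounded sequence
$$\psi_n=-\log\phi(2^{-n})\ \text{ for (H) and (K)},\qquad \psi_n=(p-1)\log(w_0+\dots+w_n)\ \text{ for (T)}.$$
For a given notion, call $\mu$ *singular* if it is carried by a small set, and *continuous* if it vanishes on every small set.

Define $J(\psi)\in[0,\infty]$ as follows.

**Hyperbolic case, $(u,v)\neq(\frac12,\frac12)$.** Let $\sigma^2>0$ be the asymptotic variance defined in §4. Put
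$$z_n=\max\Big\{1,\frac{hn-\psi_n}{\sigma\sqrt n}\Big\},\qquad Z(t)=\inf_{n\ge1}z_ne^{|t-\log n|},\qquad J(\psi)=\int_0^\infty Z(t)e^{-Z(t)^2/2}\,dt.$$

**Parabolic case.** Let $\kappa=6/\pi^2$ if $u=v=1$, and $\kappa=1/(2L(\min(u,v)))$ otherwise. Put
$$\Delta(t)=\min_{n:\ \psi_n\ge t}\ \max\{\psi_n,\ n-\kappa\psi_n\log\psi_n\},\qquad J(\psi)=\int_1^\infty\frac{dt}{\Delta(t)}.$$

**Non-trapping case.** Put $J(\psi)=\infty$.

**Theorem.** *Let $(u,v)\ne(\frac12,\frac12)$. Take any of the notions (H), (K), (T), and let $\psi$ be its scale.*

1. *If $J(\psi)=\infty$, then $\mu$ is singular.*
2. *If $J(\psi)<\infty$, then $\mu$ is continuous. For (H), it also vanishes on every Borel set of $\sigma$-finite $\mathcal H^\phi$-measure.*

*In the non-trapping case, $\mu$ is carried by the dyadic rationals.*

Thus Hausdorff measures and capacities with the same scale always give the same answer for $\mu$. The last assertion answers Problem (iii).

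**Corollary 1.** *In the hyperbolic case with $(u,v)\ne(\frac12,\frac12)$, suppose*
$$\psi_n=hn-\sigma\sqrt{n\,(2\log\log n+\beta\log\log\log n)}+O(n^{1/3}).$$
*Then $\mu$ is singular if and only if $\beta\le3$.*

**Corollary 2.** *In the parabolic case, put $\Gamma=\limsup_n(\psi_n\log n)/n$.*

*(a) If $\Gamma<1/\kappa$, or if $\psi_n/n$ is eventually nonincreasing, then*
$$\mu\text{ is singular}\iff\sum_{n\ge1}\frac{\psi_n}{n^2}=\infty.$$

*(b) If $\Gamma>1/\kappa$, then $\mu$ is singular.*

For example, with $\phi(r)=r^{1/(\log\log(1/r))^{\beta}}$ near $0$ and $\beta>0$, the measure is singular exactly when $\beta\le1$. This answers Problem (ii), which concerns $(u,v)=(1,\frac14)$. It also applies to the inverse of Minkowski's question-mark function, where $u=v=1$.

The threshold $1/\kappa$ is sharp. Take $n_j=2^{2^j}$ and $\psi_n=\Gamma n_j/\log n_j$ for $n_j\le n<n_{j+1}$. The series converges for every $\Gamma>0$, yet $\mu$ is singular when $\Gamma>1/\kappa$.

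**Corollary 3.** *In the hyperbolic case, $\mu$ is carried by a $\mathrm{Cap}_\alpha$-null set if and only if $\alpha\ge h/\log2$. In the parabolic case this holds if and only if $\alpha>0$. For $u,v\le1$, the answer to Problem (iv) is negative exactly when*
$$u+v=1\quad\text{and}\quad |F_0(1)-\tfrac12|\le|u-\tfrac12|.$$

Since $h\le\theta_1$ and $\theta_1>0$, this contains Arcozzi's theorem.

### What is new and what is borrowed

The new result is the criterion for arbitrary gauges and capacities, including the parabolic test with its exact constant $\kappa$. The dimension formula (1) is Okamura's.

Przytycki, Urbański and Zdunik [PUZ] compared Gibbs measures with Hausdorff measures by means of an invariance principle. For regular Hausdorff gauges, such as those of Corollary 1, the hyperbolic case follows from their method. The Markov chain of §3 is that of [O1, O2], and is a form of Schweiger's dual algorithm. Lemma 1 is a Frostman and Rogers–Taylor type argument. Lemmas 2 and 4 are versions, without the usual regularity assumptions, of the Kolmogorov–Petrovskii–Erdős test and of Feller's law for infinite means [F]. For Feller's law for continued fractions, see [P]. We prove the versions we need.

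We write $\lesssim$ and $\asymp$ for inequalities up to constants. We use the Kochen–Stone lemma [KS] in this form: if $\sum \mathbb P(E_i)=\infty$ and $\sum_{i,j\le n}\mathbb P(E_i\cap E_j)\lesssim(\sum_{i\le n}\mathbb P(E_i))^2$ for large $n$, then infinitely many $E_i$ occur with positive probability.

## 2. Reduction to the information function

For $a=a_1\dots a_n$ put $F_a=F_{a_1}\circ\dots\circ F_{a_n}$. Define a probability measure $m$ on $\Omega$ by $m[a]=F_a(1)-F_a(0)$.

If $x=\Lambda(\omega)$ is not dyadic, both $f(x)$ and $m(\Lambda<x)$ lie in the interval $F_{\omega|n}([0,1])$. Its length $m[\omega|n]$ tends to $0$ for all but countably many $\omega$. Hence $\mu=\Lambda_*m$.

Put $I_n(\omega)=-\log m[\omega|n]$, and consider the two properties

- **(S)** $\limsup_n(\psi_n-I_n)=+\infty$, $m$-almost surely;
- **(C)** $(\psi_n-I_n)/\log n\to-\infty$, $m$-almost surely.

**Lemma 1.** *(S) implies conclusion 1 of the Theorem, and (C) implies conclusion 2.*

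*Proof.* Assume (S), and let $E$ be the set where the upper limit is $+\infty$. The set $K=\Lambda E$ is Borel, since $\Lambda$ is a homeomorphism off a countable set, and $\mu(K)=1$.

Given $R$ and $N$, take the minimal words $a$ with $|a|\ge N$ and $m[a]\ge Re^{-\psi_{|a|}}$. Their cylinders are disjoint and cover $E$, so
$$\sum_a e^{-\psi_{|a|}}\le 1/R.$$
For (H), this gives $\mathcal H^\phi(K)=0$.

For (K), suppose $K$ carries a probability measure of finite energy. For large $t$, its restriction to the set where its potential is at most $t$ is nonzero. This restriction gives mass at most $t\phi(\operatorname{diam}A)$ to each Borel set $A$, which contradicts $\mathcal H^\phi(K)=0$.

For (T), take $\zeta=(w_0+\dots+w_{|a|})^{-1}$ on the prefixes of $a$ and $\zeta=0$ elsewhere. This gives $\mathrm{Cap}_{p,w}[a]\le e^{-\psi_{|a|}}$. By countable subadditivity, $E$ and all countable sets are null, and hence so is $\Lambda^{-1}K$.

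Now assume (C). Fix $q\ge2$, and let $m_R$ be the restriction of $m$ to
$$\{\omega:\ m[\omega|n]\le R(n+1)^{-q}e^{-\psi_n}\text{ for all }n\ge0\}.$$
Then $m_R\uparrow m$ as $R\to\infty$, so it suffices to treat $\mu_R=\Lambda_*m_R$. For every word $a$ of length $n$,
$$m_R[a]\le R(n+1)^{-q}e^{-\psi_n}. \tag{2}$$

An interval of length $2^{2-n}$ meets at most six closed dyadic intervals of generation $n$. Its $\mu_R$-mass is therefore at most $6R(n+1)^{-2}e^{-\psi_n}$. It follows that $\mu_R(A)=o(\phi(\operatorname{diam}A))$ uniformly as $\operatorname{diam}A\to0$, which proves the assertion for (H). Summing over the regions $2^{-n}<|x-y|\le2^{1-n}$ shows that $\mu_R$ has bounded potential, which proves it for (K).

For (T), take $q=2p$ and $p'=p/(p-1)$. If $\zeta$ is admissible for a Borel set $E$, then
$$m_R(E)\le\sum_a\zeta(a)w_{|a|}m_R[a]\le\Big(\sum_a\zeta(a)^pw_{|a|}\Big)^{1/p}\Big(\sum_n w_n\max_{|a|=n}m_R[a]^{1/(p-1)}\Big)^{1/p'}.$$
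The last sum is finite by (2), because $w_n\le e^{\psi_n/(p-1)}$. So $m_R$ vanishes on null sets. ∎

It remains to show that $J=\infty$ implies (S) and that $J<\infty$ implies (C).

## 3. The dual chain and the non-trapping case

For $s>0$ let $M_s(x)=sx/(1-x+sx)$. Conjugating both $F_j$ by some $M_s$ preserves $u$ and $v$, and changes each $m[a]$ by a bounded factor. It therefore preserves (S) and (C), and we may assume $F_0(1)=\frac12$.

In the coordinate $y=x/(1-x)$, the maps $M_s,F_0,F_1$ are then $sy$, $uy/(1+uy)$ and $1+y/v$. Put
$$\pi_0(s)=\frac s{1+s},\quad \pi_1(s)=\frac1{1+s},\quad G_0(s)=u(1+s),\quad G_1(s)=\frac{s}{v(1+s)}.$$
Direct substitution gives
$$M_s\circ F_0=\pi_0(s)M_{G_0s},\qquad M_s\circ F_1=\pi_0(s)+\pi_1(s)M_{G_1s}. \tag{3}$$

Let $P_s$ be the probability measure on $\Omega$ for which $P_s[a]$ is the length of $M_sF_a([0,1])$. Thus $m=P_1$. With $G_a=G_{a_n}\circ\dots\circ G_{a_1}$, (3) gives
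$$P_s[ab]=P_s[a]\,P_{G_as}[b].$$
So the digits are produced by a Markov chain that, in state $s$, emits $j$ with probability $\pi_j(s)$ and moves to $G_js$.

Since $M_s'(x)=s/(1-x+sx)^2$, we have $|\partial\log M_s'(x)/\partial\log s|\le1$. Hence
$$P_s\le e^{|\log(s/s')|}P_{s'}. \tag{4}$$
Also $d\log G_j/d\log s=\pi_j(s)$. With $\tau(ds)=ds/s$, the chain rule gives
$$\frac{d\log G_a}{d\log s}=P_s[a],\qquad \int_AP_s[a]\,g(G_as)\,\tau(ds)=\int_{G_aA}g\,d\tau. \tag{5}$$

The reflection $x\mapsto1-x$ exchanges $u$ and $v$, so we may assume $u\ge v$ when convenient.

**The non-trapping case.** Let $u>1$. After any digit $0$ the state is at least $u$. The conditional probability that all later digits are $0$ is then at least $\prod_{j\ge1}u^j/(1+u^j)>0$. By Lévy's zero–one law, almost every sequence with infinitely many zeros is eventually zero.

So $m$ is carried by the countable set of eventually constant sequences, and $\mu$ by the dyadic rationals. In particular $I_n$ is almost surely bounded, and (S) holds.

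## 4. The hyperbolic case

### Approximation by Brownian motion

Let $u,v<1$. The fixed points of $G_0$ and $G_1$ are $s_0=u/(1-u)$ and $s_1=(1-v)/v$, and
$$G_0s-s_0=u(s-s_0),\qquad \frac1{G_1s}-\frac1{s_1}=v\Big(\frac1s-\frac1{s_1}\Big).$$
Both maps therefore preserve the compact interval spanned by $1,s_0,s_1$. By (3), there is $\rho<1$ such that
$$m[a]\le\rho^{|a|},\qquad F_a'(x)\asymp m[a]\quad\text{uniformly in }a\text{ and }x. \tag{6}$$

Let $x(\omega)$ be the unique point of $\bigcap_nF_{\omega|n}([0,1])$, and put
$$\ell(\omega)=-\log F'_{\omega_1}(x(\omega_2\omega_3\dots)).$$
By (6), $\ell$ is Hölder continuous, and its Birkhoff sums under the shift satisfy $\ell_n=I_n+O(1)$. Thus $-\ell$ has pressure zero, and its invariant Gibbs measure $\nu$ satisfies $\nu\asymp m$.

We use the following standard facts about a Hölder function $\ell$ and a Gibbs measure $\nu$ on the full shift. Put $\bar\ell=\int\ell\,d\nu$.

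- The measure $\nu$ is ergodic, and $\sigma^2=\lim_n n^{-1}\int(\ell_n-n\bar\ell)^2d\nu$ exists. It vanishes only if $\ell-\bar\ell$ is the coboundary of a continuous function [PP, Chapters 3–4].
- If $\sigma>0$, the process $(\ell_n)$ can be realised together with a standard Brownian motion $B$ so that $\ell_n=n\bar\ell-\sigma B(n)+o(n^{1/3})$ almost surely [G, §2].

If $\sigma=0$, then $m[a]\asymp e^{-\bar\ell|a|}$, which forces $\bar\ell=\log2$. Evaluating $\ell$ at the two constant sequences then gives $u=v=\frac12$. So $\sigma>0$ in all other cases.

For completeness we check that $\bar\ell=h$. If $u+v=1$, then $s_0=s_1$ and $P_{s_0}$ is the Bernoulli measure with weights $u,v$. Hence $\bar\ell=\eta(u)$, and $\sigma^2=uv\log^2(u/v)$.

Otherwise let $D$ be the interval between $s_0$ and $s_1$. Since $G_0s_1=G_1s_0=u/v$, the intervals $G_0D$ and $G_1D$ partition $D$ up to a point. By (5), $\tau|_D$ is stationary for the chain, so
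$$\int_D\int_\Omega-\log P_s[\omega|n]\,dP_s(\omega)\,\tau(ds)=n\int_D\eta(\pi_0(s))\,\tau(ds).$$
By (4) the inner integrand is $\ell_n+O(1)$. Divide by $n$ and let $n\to\infty$. The substitution $y=\pi_0(s)$ then gives (1). In particular, $h$ is an average of $\eta$ with positive density on the interval between $u$ and $1-v$.

### An integral test for arbitrary boundaries

**Lemma 2.** *Let $z_n\ge1$ be any sequence, and define $Z$ and $J$ from it as in §1. The probability that $B(n)\ge z_n\sqrt n$ infinitely often is $1$ if $J=\infty$, and $0$ if $J<\infty$.*

*Proof.* By time inversion and Blumenthal's law, the probability is $0$ or $1$. Put
$$t_n=\log n,\qquad U_n=B(n)/\sqrt n,\qquad A_n=[t_n,\,t_n+z_n^{-2}],\qquad g(z)=ze^{-z^2/2}.$$
On $[1,\infty)$ the function $g$ decreases, and the Gaussian tail satisfies $\bar\Phi(z)\asymp z^{-2}g(z)$. On $A_n$ we have $Z^2\le z_n^2e^{2/z_n^2}\le z_n^2+7$. Hence
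$$\int_{A_n}g(Z(t))\,dt\gtrsim\bar\Phi(z_n). \tag{7}$$

If $\liminf z_n<\infty$, then $J=\infty$ by (7), and the probability is at least $\limsup\bar\Phi(z_n)>0$. So assume $z_n\to\infty$.

*Step 1: reduction to a series.* List the positive integers in order of nondecreasing $z_n$. Keep $n$ unless $|t_n-t_k|\le z_k^{-2}$ for some $k$ already kept. Let $\mathcal K$ be the set of kept integers. The intervals $A_k$, $k\in\mathcal K$, are disjoint. Every $n$ is *attached* to some $k\in\mathcal K$, meaning that $z_k\le z_n$ and $|t_n-t_k|\le z_k^{-2}$. Consequently
$$g(Z(t))\le\sum_{k\in\mathcal K}g\Big(z_k\exp\big((|t-t_k|-z_k^{-2})_+\big)\Big).$$
The $k$-th term has integral $2z_k^{-2}g(z_k)+2\int_{z_k}^\infty e^{-x^2/2}dx\lesssim\bar\Phi(z_k)$ over $\mathbb R$. Together with (7), this gives
$$J\asymp\sum_{k\in\mathcal K}\bar\Phi(z_k).$$

*Step 2: convergence.* Let $\delta=z_k^{-2}$. If $U_n\ge z_n$ for some $n$ attached to $k$, then $\max_{t\le ke^\delta}B(t)\ge z_k\sqrt k\,e^{-\delta/2}$. By the reflection principle, this has probability $2\bar\Phi(z_ke^{-\delta})\lesssim\bar\Phi(z_k)$. Only finitely many $n$ are attached to each $k$. The Borel–Cantelli lemma now settles the case $J<\infty$.

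*Step 3: divergence.* Put $E_k=\{U_k\ge z_k\}$. Take distinct $k,l\in\mathcal K$ with $z_k\le z_l$. Let $y=|t_k-t_l|$, so that $U_k$ and $U_l$ have correlation $\varrho=e^{-y/2}$.

If $\varrho z_l^2\le\frac12$, their joint density at $(x,x')$ is $\lesssim\exp\big(-(x^2+x'^2)/(2+2\varrho)\big)$. Hence
$$\mathbb P(E_k\cap E_l)\lesssim\bar\Phi\Big(\frac{z_k}{\sqrt{1+\varrho}}\Big)\bar\Phi\Big(\frac{z_l}{\sqrt{1+\varrho}}\Big)\lesssim \mathbb P(E_k)\mathbb P(E_l).$$

Suppose instead that $\varrho z_l^2>\frac12$. Considering $U_k+U_l$ gives $\mathbb P(E_k\cap E_l)\le\bar\Phi(x)$, where $x>0$ and
$$x^2=\frac{(z_k+z_l)^2}{2(1+\varrho)}\ge z_k^2+\frac{(z_l-z_k)^2}4+\frac{(1-\varrho)z_l^2}8.$$
Since $e^{x^2/2}\bar\Phi(x)$ decreases,
$$\mathbb P(E_l\mid E_k)\le\exp\Big(-\frac{(z_l-z_k)^2}{8}-\frac{(1-\varrho)z_l^2}{16}\Big).$$
We bound the right side in two ranges.

- If $y\le1$, then $1-\varrho\ge y/3$. As $z_l/z_k\le1+z_l-z_k$, the right side is $\lesssim z_l^{-2}z_k^2e^{-z_k^2y/48}$.
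- If $y>1$, the right side is at most $e^{-z_l^2/48}\lesssim z_l^{-4}\le2z_l^{-2}e^{-y/2}$.

The interval $A_l$ has length $z_l^{-2}\le z_k^{-2}\le 1$. So in both ranges
$$\mathbb P(E_l\mid E_k)\lesssim\int_{A_l}\Big(z_k^2e^{-z_k^2|t-t_k|/48}+e^{-|t-t_k|/2}\Big)dt.$$
The $A_l$ are disjoint, so the sum over all such $l$ is bounded uniformly in $k$.

Thus, over any finite subset of $\mathcal K$, we have $\sum_{k,l}\mathbb P(E_k\cap E_l)\lesssim\Sigma+\Sigma^2$, where $\Sigma=\sum_k\mathbb P(E_k)$. The Kochen–Stone lemma settles the case $J=\infty$. ∎

### Proof of the Theorem in the hyperbolic case

Put $a_n=(hn-\psi_n)/\sigma$. Then, almost surely,
$$\psi_n-I_n=\sigma(B(n)-a_n)+o(n^{1/3}).$$
By Lemma 2, the event that $B(n)\ge a_n$ infinitely often has probability $1$ if $J=\infty$ and $0$ otherwise. Here we use that $a_n\le z_n\sqrt n$ always, and that $J<\infty$ forces $z_n\to\infty$, so that equality holds for large $n$.

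The function $b(t)=\min(t,t^{1/3})$ has $b'\in L^2(0,\infty)$. By the Cameron–Martin theorem, the laws of $B\pm b$ on $[0,\infty)$ are equivalent to that of $B$.

If $J=\infty$, it follows that almost surely $B(n)-a_n\ge n^{1/3}$ infinitely often, which gives (S). If $J<\infty$, then almost surely $B(n)-a_n<-n^{1/3}$ for all large $n$, which gives (C). ∎

**Remark.** Apart from the evaluation of $\bar\ell$, the proof used only (6). So the hyperbolic test, with $h=\bar\ell$, holds for all $C^{1+\varepsilon}$ data with $0<F_j'<1$ and $(u,v)\ne(\frac12,\frac12)$. This includes the nonlinear capacitary systems of [A, §3.3.2] with equal weights $\lambda>1$ and positive total capacity, for which $u=\lambda^{1-p}>\frac12$.

## 5. The parabolic case

Assume $u=1$ and $v\le1$. We cut $\omega$ into blocks. Information accumulates at a constant rate per block, while the block lengths have infinite mean. The test comes from the upper fluctuations of the total length.

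### The block process

Now $G_0s=s+1$. With $s_1=(1-v)/v\ge0$, put
$$D=(s_1,\infty),\qquad Y=G_1G_0D=\Big(\frac1{v(1+v)},\frac1v\Big).$$
Then $\tau(Y)=\log(1+v)\le\log2$.

We have $G_1D=(s_1,s_1+1)$ and $G_0D=(s_1+1,\infty)$. Both $G_0^nD$ and $G_1^nD$ decrease to the empty set. So, up to countable sets,
$$G_1D=\bigsqcup_{i\ge0}G_1^iY,\qquad D=\bigsqcup_{i,j\ge0}G_0^jG_1^iY. \tag{8}$$

A *block* is a word $b=1^i0^j01$ with $i,j\ge0$. Applying $G_1G_0$ to (8) shows that the intervals $G_bY$ partition $Y$, up to a countable set. For $s\in D$,
$$P_s[0^j]=\frac s{s+j},\qquad P_s[1^i]\le v^i\ \ (v<1),\qquad P_s[1^i]=\frac1{1+is}\ \ (v=1). \tag{9}$$
Hence $P_s$-almost every $\omega$ is a unique concatenation $b_1b_2\dots$ of blocks.

Choose $\xi_0$ with law $\tau|_Y/\tau(Y)$, and then choose $\omega$ with law $P_{\xi_0}$. Put
$$\xi_k=G_{b_k}\xi_{k-1},\qquad X_k=|b_k|,\qquad T_k=X_1+\dots+X_k,\qquad \mathcal F_k=\sigma(\xi_0,b_1,\dots,b_k).$$
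By (5) and the partition of $Y$, the process $(\xi_{k-1},b_k)_{k\ge1}$ is stationary. Given $\mathcal F_k$, the sequence $b_{k+1}b_{k+2}\dots$ has law $P_{\xi_k}$. By (4), the law $P$ of $\omega$ is equivalent to $m$, and
$$\tfrac12P\le P_s\le2P\qquad(s\in Y). \tag{10}$$

Let $r=2$ if $v=1$, and $r=1$ otherwise. Put
$$c=r/\tau(Y),\qquad H=2L(v)/\tau(Y).$$
Since $L(1)=\pi^2/6$, we have $\kappa=c/H$.

**Lemma 3.**

*(a) For $t\ge1$, $\mathbb P(X_1>t)\asymp1/t$ and $\mathbb E\min(X_1,t)=c\log t+O(1)$.*

*(b) Uniformly in $K\ge1$ and $x\ge1$,*
$$\mathbb P\Big(\max_{k\le K}|T_k-ck\log K|>Kx\Big)\lesssim1/x.$$

*(c) Almost surely, $I_{T_k}=Hk+O(k^{2/3})$.*

*Proof.* (a) Write $b_1=1^{R_1}0^{R_0}01$. By (5) and (8),
$$\mathbb P(R_0\ge j)=\frac{\tau(G_0^{j+1}G_1D)}{\tau(Y)}=\frac1{\tau(Y)}\log\frac{s_1+j+2}{s_1+j+1}.$$
If $v=1$, then $\mathbb P(R_1\ge i)=\tau(G_1^iY)/\tau(Y)=\tau(Y)^{-1}\log\frac{i+2}{i+1}$. If $v<1$, this probability is at most $v^i$.

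The state after $1^{R_1}0$ is at most $1+1/v$, so $\mathbb P(R_0\ge j\mid R_1)\lesssim1/j$ by (9). Hence $\mathbb E\min(R_0,R_1)<\infty$. Part (a) now follows from $X_1=R_0+R_1+2$ and
$$|\min(X_1,t)-\min(R_0,t)-\min(R_1,t)|\le2+\min(R_0,R_1).$$

*A maximal inequality.* We adapt Lévy's proof of the Gauss–Kuzmin theorem. For functions on $Y$, let $\operatorname{Lip}$ denote the Lipschitz constant in the variable $\log s$. Put
$$Qg(s)=\sum_bP_s[b]\,g(G_bs).$$
The last digit of a block is emitted from a state at least $1$, so $P_s[b]\le\frac12$. Subtracting a constant from $g$, we may assume $|g|\le\frac12\tau(Y)\operatorname{Lip}g$. By (4) and (5), the $b$-th term of $Qg$ then has derivative at most $P_s[b](\frac12\log2+\frac12)\operatorname{Lip}g$ in absolute value, almost everywhere. Thus
$$\operatorname{Lip}(Qg)\le\tfrac12(1+\log2)\operatorname{Lip}g,\qquad \tfrac12(1+\log2)<1.$$

By stationarity, $\hat g=\sum_{n\ge0}(Q^ng-\mathbb Eg(\xi_0))$ therefore converges uniformly. It satisfies $\|\hat g\|_\infty\lesssim\operatorname{Lip}g$ and $\hat g-Q\hat g=g-\mathbb Eg(\xi_0)$.

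Let $V_k=V(\xi_{k-1},b_k)$ be square integrable, and suppose that $g(s)=\sum_bP_s[b]V(s,b)$ is Lipschitz. Then the variables $V_k-\mathbb EV_1+\hat g(\xi_k)-\hat g(\xi_{k-1})$ are martingale differences. Doob's inequality gives
$$\mathbb E\max_{k\le K}\Big|\sum_{i\le k}(V_i-\mathbb EV_1)\Big|^2\lesssim K\big(\mathbb EV_1^2+(\operatorname{Lip}g)^2\big). \tag{11}$$

(b) We may assume that $x$ is large. Take $V_k=\min(X_k,Kx)$. By (a), the probability that $V_k\ne X_k$ for some $k\le K$ is $\lesssim1/x$. Also by (a),
$$\mathbb EV_1^2\lesssim Kx,\qquad |\mathbb EV_1-c\log K|\le c\log x+O(1)\le x/2.$$
By (4) and (10), $\operatorname{Lip}g\le\sup g\le2\mathbb EV_1$. So the right side of (11) is $\lesssim K^2x$. Chebyshev's inequality at level $Kx/2$ gives (b).

(c) Take $V(s,b)=-\log P_s[b]$. By (4),
$$\sum_{i\le k}V_i=-\log P_{\xi_0}[b_1\dots b_k]=I_{T_k}+O(1).$$

The sum $\sum_bP_s[b]\log^2P_s[b]$ is bounded on $Y$. Indeed, the terms with $P_s[b]\ge|b|^{-6}$ contribute at most $72\,\mathbb E\log^2X_1<\infty$. The others contribute $\lesssim\sum_b|b|^{-3}<\infty$, since there are $n-1$ blocks of length $n$. Thus $V_1\in L^2$, and (4) gives
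$$\operatorname{Lip}g\le\sup_{s\in Y}\sum_bP_s[b]\,(1+|\log P_s[b]|)<\infty.$$
Apply (11) with $K=2^j$. Chebyshev's inequality and the Borel–Cantelli lemma give $I_{T_k}=k\,\mathbb EV_1+O(k^{2/3})$ almost surely.

The proper prefixes of blocks are exactly the words $a=1^i0^j$ with $i,j\ge0$. The chain rule for entropy, followed by (5) and (8), gives
$$\tau(Y)\,\mathbb EV_1=\sum_{a=1^i0^j}\int_YP_s[a]\,\eta(\pi_0(G_as))\,\tau(ds)=\int_D\eta(\pi_0(s))\,\tau(ds)=\int_{1-v}^1\frac{\eta(y)\,dy}{y(1-y)}.$$
The last integral is $2L(v)$. So $\mathbb EV_1=H$. ∎

### Upper fluctuations of the total length

Put $T_k^*=T_k-ck\log k$.

**Lemma 4.**

*(a) If $\beta_k>0$ is nondecreasing and $\sum1/\beta_k<\infty$, then almost surely $T_k^*\le\beta_k$ for all large $k$.*

*(b) Suppose that integers $K_i$ and reals $\beta_i$, defined for all large $i$, satisfy $i\le K_i\le\beta_i$ and $\sum1/\beta_i=\infty$. Then almost surely $T^*_{K_i}\ge\beta_i$ for infinitely many $i$.*

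*Proof.* (a) By Cauchy condensation, $\sum_j2^j/\beta_{2^j}<\infty$. In particular $\beta_{2^j}/2^j\to\infty$. For $K=2^{j+1}$ and $K/2\le k\le K$,
$$T_k^*\le T_k-ck\log K+cK\log2.$$
By Lemma 3(b), the probability that $T_k^*>\beta_{2^j}$ for some such $k$ is $\lesssim2^j/\beta_{2^j}$. Apply the Borel–Cantelli lemma.

(b) Fix $x\ge1$ so large that the probability in Lemma 3(b) is at most $\frac14$ for every $K$. With $K=K_i$, let $E_i$ be the event that all three of the following hold:
$$T_{i-1}\ge c(i-1)\log K-Kx,\qquad X_i>(2x+c+2)\beta_i,\qquad T_K-T_i\ge c(K-i)\log K-Kx.$$
The first has probability at least $\frac34$. By (10), the second has probability $\asymp1/\beta_i$ given $\mathcal F_{i-1}$, and the third has probability at least $\frac12$ given $\mathcal F_i$. So $\mathbb P(E_i)\asymp1/\beta_i$.

Keeping only the second condition gives $\mathbb P(E_i\cap E_j)\lesssim1/(\beta_i\beta_j)$ for $i\ne j$. By the Kochen–Stone lemma, infinitely many $E_i$ occur with positive probability.

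On $E_i$, adding the three inequalities and using $\log K\le K\le\beta_i$ gives $T^*_{K_i}\ge2\beta_i$. So the event
$$E=\{\limsup_i(T^*_{K_i}-\beta_i)=+\infty\}$$
has positive probability. It is unaffected by changing finitely many blocks. By (10) and stationarity, $\mathbb P(E\mid\mathcal F_k)\ge\frac12\mathbb P(E)$ for all $k$. Lévy's zero–one law gives $\mathbb P(E)=1$. ∎

### Proof of the Theorem in the parabolic case

For large $n$ put $d_n=\max\{\psi_n,\ n-\kappa\psi_n\log\psi_n\}$. Note that $\Delta$ is nondecreasing.

*Suppose $J<\infty$.* Then $\Delta(t)/t\to\infty$. For large $n$ we therefore have $d_n\ge\Delta(\psi_n)>\psi_n$, and hence
$$n\ge\kappa\psi_n\log\psi_n+\Delta(\psi_n). \tag{12}$$
Lemma 4(a) applies to $\beta_k=\frac12\Delta(Hk/2)$, defined for large $k$, and $\beta_k/k\to\infty$.

Given $n$, define $k$ by $T_{k-1}\le n<T_k$. If $n$ is large and $\psi_n\ge Hk-k^{3/4}$, then (12) and $\kappa H=c$ give
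$$T_k>n\ge ck\log k-O(k)+2\beta_k.$$
This contradicts $T_k^*\le\beta_k$. So almost surely $\psi_n<Hk-k^{3/4}$ for all large $n$.

On the other hand, $I_n\ge I_{T_{k-1}}=Hk+O(k^{2/3})$ by Lemma 3(c). Thus $\psi_n-I_n\le-\frac12k^{3/4}$ for large $n$. Lemma 4(a), applied to the sequence $k^2$, gives $n<T_k\le2k^2$ for large $n$. This proves (C).

*Suppose $J=\infty$.* For large $i$, choose $n_i$ with $\psi_{n_i}\ge2Hi$ and $d_{n_i}=\Delta(2Hi)$. Put
$$K_i=\big\lfloor(\psi_{n_i}-\psi_{n_i}^{3/4})/H\big\rfloor\ge i.$$
Then $cK_i\log K_i=\kappa\psi_{n_i}\log\psi_{n_i}+O(\psi_{n_i})$. So, for a large constant $C$, the numbers $\beta_i=Cd_{n_i}$ satisfy
$$K_i\le\beta_i,\qquad n_i\le cK_i\log K_i+\beta_i,\qquad\sum_i1/\beta_i=\infty.$$
By Lemma 4(b), almost surely $T_{K_i}\ge n_i$ for infinitely many $i$. For all large such $i$, Lemma 3(c) gives
$$I_{n_i}\le I_{T_{K_i}}=HK_i+O(K_i^{2/3})\le\psi_{n_i}-\tfrac12\psi_{n_i}^{3/4}.$$
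This proves (S), and completes the proof of the Theorem. ∎

## 6. Proofs of the corollaries

**Corollary 1.** Put $y(t)=(2\log t+\beta\log\log t)^{1/2}$ for large $t$. Then $z_n=y(\log n)+O(n^{-1/6})$.

In the infimum defining $Z(t)$, the terms with $|t-\log n|\ge t/2$ are at least $e^{t/2}$. The other terms are at least $y(t)(1-O(e^{-t/12}))$, because $\log y$ is eventually $1$-Lipschitz. The choice $n=\lceil e^t\rceil$ gives a matching upper bound. So $Z(t)^2=y(t)^2+o(1)$, and
$$Z(t)e^{-Z(t)^2/2}\asymp t^{-1}(\log t)^{(1-\beta)/2}.$$
The integral diverges exactly when $\beta\le3$. ∎

**Corollary 2.** Let $N(t)=\min\{n\ge1:\psi_n\ge t\}$. Since $\sum_{n\ge N}n^{-2}\asymp1/N$, Fubini's theorem shows that $\int_1^\infty dt/N(t)$ and $\sum\psi_n/n^2$ converge or diverge together.

(a) If $\Gamma<1/\kappa$, then $d_n\asymp n$. So $\Delta(t)\asymp N(t)$ for large $t$, and the claim follows.

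Now suppose that $\psi_n/n$ is eventually nonincreasing. If the series converges, then
$$\frac{\psi_n\log n}{n}\lesssim\sum_{\sqrt n\le k\le n}\frac{\psi_k}{k^2}\to0,$$
so $\Gamma=0$ and the previous case applies. If the series diverges, then $d_n\lesssim n$ gives $\Delta\lesssim N$, and so $J=\infty$.

(b) If $\Gamma>1/\kappa$, then $\kappa\psi_n\log\psi_n\ge n$ for infinitely many $n$. For these $n$ we have $\Delta(\psi_n)=\psi_n$, and hence $\int_{\psi_n/2}^{\psi_n}dt/\Delta(t)\ge\frac12$. Thus $J=\infty$. ∎

**Corollary 3.** The scale of $\mathrm{Cap}_\alpha$ is $\alpha n\log2+O(1)$ for $\alpha>0$, and $\log(n+1)$ for $\alpha=0$.

In the parabolic case, Corollary 2 gives singularity for $\alpha>0$ and continuity for $\alpha=0$. Here $\theta_0=0$, so the answer to Problem (iv) is positive.

In the hyperbolic case with $(u,v)\ne(\frac12,\frac12)$, if $\alpha\log2\ge h$ then $z_n=1$ for large $n$, so $J=\infty$. If $\alpha\log2<h$ then $z_n\gtrsim\sqrt n$, so $Z(t)\gtrsim e^{t/2}$ and $J<\infty$.

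The same threshold holds for $u=v=\frac12$. There $I_n=n\log2+O(1)$, so (C) holds for $\alpha<1$, while $\mathrm{Cap}_\alpha(\Omega)=0$ for $\alpha\ge1$ by [A, §2.2].

Thus the answer to Problem (iv) is negative exactly when the system is hyperbolic and $\theta_0\ge h$. If $u+v\ne1$, then $h$ is an average of $\eta$ with positive density on a nondegenerate interval where $\eta\ge\theta_0$, so $h>\theta_0$. If $u+v=1$, then $h=\eta(u)$ and $\theta_0=\min\{\eta(u),\eta(F_0(1))\}$. These are equal exactly when $|F_0(1)-\frac12|\le|u-\frac12|$. ∎
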